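\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ux}{\underline x}\newcommand{\uy}{\underline y}
\newcommand{\ox}{\overline x}\newcommand{\oy}{\overline y}
\newcommand{\fM}{\mathfrak M}\newcommand{\fd}{\mathfrak d}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}
\newcommand{\lc}{\lesssim}\newcommand{\gc}{\gtrsim}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}\newcommand{\tr}{\intercal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Perturbed Nevo--Thangavelu means of high rank]
{Stability of a maximal operator bound for perturbed Nevo--Thangavelu means of high rank}
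\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the maximal operator generated by the automorphic dilates of a convex
hypersurface in a tilted $d$-plane of a two-step group $\R^d\times\R^m$, $d\ge3$.
Ryu and Seeger showed that a tilt of low rank destroys $L^p$ boundedness in part of
the range $p>\frac d{d-1}$, and conjectured stability for the ranks $d-1$ and $d$.
We show that this fails if the rank is controlled only at those central frequencies
which see the tilt. If it is controlled at all nonzero central frequencies, we prove
the conjecture except for finitely many pairs $(d,m)$, all with $d\le16$.
We obtain the optimal range of $p$ for every tilt on M\'etivier groups, and complete
its determination for $m=1$. In general we give explicit upper and lower bounds for
the critical exponent.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected two-step nilpotent Lie group. In exponential
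coordinates $G=\R^d\times\R^m$, with the product
\[(\ux,\ox)\cdot(\uy,\oy)=(\ux+\uy,\ \ox+\oy+\ux^\tr\vec J\uy),\qquad
\ux^\tr\vec J\uy=(\ux^\tr J_i\uy)_{i=1}^m,\]
where the $J_i$ are skew-symmetric. Let $\Sigma$ be the boundary of a bounded convex
domain in $\R^d$ containing the origin. We assume that $\Sigma$ is smooth with nowhere
vanishing Gaussian curvature, and denote its surface measure by $\mu$. A linear map
$\La:\R^d\to\R^m$, the tilt, gives rise to the operators
\[A_tf(x)=\int_\Sigma f(\ux-t\om,\ \ox-t\ux^\tr\vec J\om-t^2\La\om)\,d\mu(\om),
\qquad \fM f=\sup_{t>0}|A_tf|.\]
We ask for which $p$ the operator $\fM$ is bounded on $L^p(G)$. A modification of
Stein's example \cite{Stein} shows that $p>\frac d{d-1}$ is always necessary,
see \cite{RS2}.

The question goes back to Nevo and Thangavelu \cite{NT}. For $\La=0$ and $d\ge3$ the
condition $p>\frac d{d-1}$ is sufficient. This was proved for Heisenberg groups in
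\cite{NaT,MS}, for M\'etivier groups in \cite{MS}, and for all two-step groups by Ryu
and Seeger \cite{RS1}. The untilted circular means, $d=2$, were treated recently in
\cite{LSWW}. The same range is known for every tilt on the Heisenberg groups with
$d\ge4$ \cite{ACPS}, and for small tilts on M\'etivier groups with $d\ge4$ \cite{RSS}.

On other groups the answer depends on a rank. For $\tau\in\R^m$ put
\[J^\tau=\sum_i\tau_iJ_i,\qquad \la^\tau=\La^\tr\tau,\qquad
S^\tau=\begin{pmatrix}J^\tau\\(\la^\tau)^\tr\end{pmatrix}.\]
Let $r(\tau)$ be the rank of $S^\tau$, let $s_1(\tau)\ge\dots\ge s_d(\tau)$ be its
singular values, and for $\La\ne0$ let $r=\min\{r(\tau):\la^\tau\ne0\}$.
Ryu and Seeger \cite{RS2} proved that $L^p$ boundedness forces $p=\infty$ if $r=1$, and
$p>\frac{r+1}r$ if $2\le r\le d-1$. They conjectured that the range $p>\frac d{d-1}$ is
stable under small tilts when $r\ge d-1$, and they asked about large tilts on
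M\'etivier groups. Ryu \cite{Ryu} then showed that for $2\le r\le d-2$ the condition
$p>\frac{r+1}r$ is sufficient if $m\le2$, and that for general $m$ it is sufficient
exactly when a certain {\L}ojasiewicz exponent is minimal. He left open the optimal
exponent when it is not minimal. He also left open the case $r\ge d-1$, where for $m=1$
and $d\ge4$ his method gives $p>\frac{d-1}{d-2}$.

Our main theorem concerns this case of high rank, under the following hypothesis.

\medskip\noindent{\it Hypothesis $(\mathrm R)$. We have $r(\tau)\ge d-1$ for all $\tau\neq0$.}

\begin{thm}\label{thm:main}
Let $d\ge3$. Assume $(\mathrm R)$ and one of the following conditions.
\begin{itemize}
\item[(i)] $r(\tau)=d$ for all $\tau\ne0$.
\item[(ii)] $d$ is odd and $\|\La\|\le\eps_0(G,\Sigma)$.
\item[(iii)] $m=1$, or else $m=2$ and $d\ge4$.
\item[(iv)] $d$ is even and $d\ge2m+6$. This inequality follows from $(\mathrm R)$
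for every even $d\ge18$.
\end{itemize}
Then $\fM$ is bounded on $L^p(G)$ if and only if $p>\frac d{d-1}$.
\end{thm}

Combining (iii) with the results of \cite{RS2,Ryu} for $r\le d-2$ we obtain a complete
answer for $m=1$.

\begin{cor}\label{cor}
Let $d\ge3$, $m=1$, $\La\ne0$. If $r=1$, then $\fM$ is bounded on $L^p(G)$ only for
$p=\infty$. If $r\ge2$, it is bounded if and only if $p>1+1/\min\{r,d-1\}$.
\end{cor}

Our second theorem makes no assumption of high rank. For $\La\ne0$ define
\[\beta_j=\sup\Big\{\beta\ge0:\ \prod_{i=1}^j(1+s_i(\tau))\ge c_\beta|\la^\tau|^\beta
\text{ for some $c_\beta>0$ and all }\tau\Big\}.\]
Then $1\le\beta_j\le\min\{j,r\}$, and $(\mathrm R)$ implies $\beta_{d-1}=d-1$.

\begin{thm}\label{thm:beta}
Let $d\ge3$ and $\La\ne0$.
\begin{itemize}
\item[(i)] If $\fM$ is bounded on $L^p(G)$, then $p\ge1+1/\beta_{d-1}$.
\item[(ii)] If $d\ge4$ and $r\ge2$, then $\fM$ is bounded on $L^p(G)$ for
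$p>1+1/\beta_{d-2}$.
\item[(iii)] There are $G$ and $\La$ with $d=r=8$ and $m=3$ such that, for every
$\eps\ne0$, the maximal operator with tilt $\eps\La$ is unbounded on $L^p(G)$ for
$p<\frac{15}{13}$.
\end{itemize}
\end{thm}

\begin{remarks}\hfill

(a) On a M\'etivier group all $J^\tau$, $\tau\ne0$, are invertible. Thus
Theorem \ref{thm:main}(i) removes the smallness assumption in \cite{RSS}.

(b) Since $\frac{15}{13}>\frac87$, Theorem \ref{thm:beta}(iii) shows that the stability
conjecture is false if one assumes only $r\ge d-1$. With $(\mathrm R)$ as its hypothesis,
Theorem \ref{thm:main} proves it for all odd $d$ and all $d\ge18$. We do not settle it
when $d\in\{4,6,\dots,16\}$, $m\ge3$, $d<2m+6$ and $r(\tau)=d-1$ for some $\tau$. For odd
$d$ and large tilts we only have (i) and (iii). Central directions with $S^\tau=0$ act
as parameters and can be removed before checking $(\mathrm R)$.

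(c) If $r\ge2$ and $r(\tau)\le d-2$ for all $\tau$, then $\beta_{d-1}=\beta_{d-2}$, so
Theorem \ref{thm:beta} identifies the critical exponent. This answers the question in
\cite[Remark (e)]{Ryu} for such pairs $(G,\La)$. We expect that $1+1/\beta_{d-1}$ is the
critical exponent whenever $r\ge2$, but we have not proved this.

(d) The proof of Theorem \ref{thm:main} decomposes an oscillatory integral by the
distance to its degenerate set, as in the theory of folds \cite{PS,MS}, and exploits
integration in $t$, as in \cite{RSS}. For large tilts the integration in $t$ does not
remove the degeneracy. We use convexity to compute the resulting overlap in frequency.
The loss that remains in rank $d-1$ is recovered from an $L^1$ estimate when $m\le2$,
and in case (iv) by the density decomposition of Heo, Nazarov and Seeger \cite{HNS}.
The proof of Theorem \ref{thm:beta} develops the test functions of \cite{RS2,Ryu} and
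the decomposition in $|\la^\tau|$ of \cite{Ryu}.
\end{remarks}

\noindent{\it Outline.} In \S\ref{sec:red} we reduce to estimates for frequency localized
operators. The main $L^2$ inequality is proved in \S\ref{sec:L2}. Cases (i)--(iii) of
Theorem \ref{thm:main} are treated in \S\ref{sec:small} and case (iv) in
\S\ref{sec:even}. Theorem \ref{thm:beta} is proved in \S\ref{sec:beta}.

\section{Preliminary reductions}\label{sec:red}

\subsection{Notation}
Constants may depend on $G,\Sigma,\La,p$, on an arbitrarily small $\eps>0$ and on an
arbitrarily large $K$. We put $p_0=\frac d{d-1}$. Fix an even
$\zeta_0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let
$\zeta(s)=\zeta_0(s)-\zeta_0(2s)$.

Let $\rho$ be the Minkowski functional with $\Sigma=\{\rho=1\}$ and let $\nu=\nabla\rho$.
For $Z=(z,t)\in\R^{d+1}$ set
\[\phi(Z)=\rho(z)-t,\qquad n(z)=\nabla\phi(Z)=(\nu(z),-1).\]
The function $\phi$ is convex, $\nu(z)\cdot z=\rho(z)$, $\rho''(z)z=0$, and $\rho''(z)$ is
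positive definite on $\nu(z)^\perp$. Moreover,
\begin{gather}
1-\nu(\om)\cdot\tilde\om\approx|\om-\tilde\om|^2\qquad(\om,\tilde\om\in\Sigma),\label{eq:conv}\\
(S^\tau)^\tr Z=-J^\tau z+t\la^\tau,\qquad z\cdot(S^\tau)^\tr Z=t\,\la^\tau\cdot z.\label{eq:ST}
\end{gather}

\subsection{Reduction to a local estimate}
Let $\Pi$ be the orthogonal projection onto a subspace of $\R^m$ containing the range of
$\La$. Let $L_j$ be the Fourier multiplier $\zeta(2^{-j}|\Pi\tau|)$ in the variable $\ox$.

\begin{lem}\label{lem:global}
Let $d\ge3$ and $p_0<p\le2$. Suppose that for some $\gamma>0$
\[\big\|\sup_{1\le t\le2}|A_tL_jf|\big\|_p\lc2^{-\gamma j}\|f\|_p,\qquad j\ge1.\]
Then $\fM$ is bounded on $L^q(G)$ for $p\le q\le\infty$.
\end{lem}

\begin{proof}
We use the bootstrap argument of Nagel, Stein and Wainger, in the form due to Christ
(see \cite{Car}). Let $M_lf=\sup_{2^l\le t\le2^{l+1}}|A_tf|$ and write
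$f=f_l+\sum_{j\ge1}L_{j-2l}f$. Let $M_{HL}$ be the Hardy--Littlewood operator along the
range of $\Pi$. The function $f_l$ is an average of $f$ along this subspace at scale
$2^{2l}$, and $t^2\La\om=O(2^{2l})$. Hence $M_lf_l\lc\fM^0(M_{HL}f)$, where $\fM^0$ is the
operator with $\La=0$. By \cite[Theorem 1.1]{RS1}, $\fM^0$ is bounded on $L^p$.

In particular the $L^p$ operator norm $B$ of $\sup_{|l|\le l_0}M_l$ is finite. The map
$(g_l)\mapsto(M_lL_{j-2l}g_l)$, $|l|\le l_0$, has norm $O(2^{-\gamma j})$ on $L^p(\ell^p)$
by scaling, and norm $O(B)$ on $L^p(\ell^\infty)$ by positivity. Its norm on
$L^p(\ell^2)$ is therefore $O(2^{-\gamma jp/2}B^{1-p/2})$. The Littlewood--Paley
inequality and summation in $j$ give $B\lc1+B^{1-p/2}$. So $B$ is bounded independently
of $l_0$. Finally, interpolate with $L^\infty$.
\end{proof}

\subsection{Frequency decomposition}
Let $\tilde f$ be the Fourier transform of $f$ in $\ox$. For a symbol $\psi$ define
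\begin{multline*}
T[\psi]f(x,t)=\int e^{i\sigma\phi(z,t)+i\tau\cdot(\ox-\ux^\tr\vec Jz-t\La z)}\\
\times a(z,t)\psi(z,\sigma,\tau)\tilde f(\ux-z,\tau)\,dz\,d\sigma\,d\tau .
\end{multline*}
Here $a$ is smooth, is supported in a compact set $\mathcal K\subset\{z\ne0,\,t>0\}$, and
is chosen so that $T[1]f(x,t)=A_tf(x)$ for $1\le t\le2$. Norms of $T[\psi]f$ are taken
in $(x,t)$. If $\psi$ depends on $z$ only through $\om=z/\rho(z)$, and $\check\psi$ is its
inverse Fourier transform in $(\sigma,\tau)$, then
\begin{equation}\label{eq:L1}
\|T[\psi]\|_{1\to1}\lc\int_\Sigma\|\check\psi(\om,\cdot)\|_1\,d\mu(\om).
\end{equation}
Differentiation in $t$ either falls on $a$ or multiplies $\psi$ by
$-i(\sigma+\la^\tau\cdot z)$. We will often use
\begin{equation}\label{eq:sob}
\big\|\sup_t|F|\big\|_p\lc\|F\|_p^{1-1/p}\|\partial_tF\|_p^{1/p}.
\end{equation}

For Theorem \ref{thm:main} we take $\Pi=I$ and $R=2^j$. Put
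\[\psi_R=\zeta_0(\sigma/R)\zeta(|\tau|/R),\qquad T_R=T[\psi_R],\qquad
T_R^N=T[\zeta(\sigma/N)\zeta(|\tau|/R)].\]
Then $A_tL_j=T_R+\sum_NT_R^N$, where $N=2R,4R,\dots$.

\begin{prop}\label{prop:red}
Assume $d\ge3$ and $(\mathrm R)$. Then
\begin{align}
\big\|\sup_t|T_R^Nf|\big\|_p&\lc N^{\frac1p-\frac{d-1}{p'}}\|f\|_p,\qquad1\le p\le2,\label{eq:high}\\
\big\|\sup_t|T_Rf|\big\|_2&\lc R^{-1/13}\|f\|_2.\label{eq:decay}
\end{align}
In each of the cases \textup{(i)--(iv)} of Theorem \ref{thm:main} we also have, for sets
$E$ of finite measure,
\begin{equation}\label{eq:end}
\big\|\sup_t|T_R\one_E|\big\|_{p_0}\lc R^\eps|E|^{1/p_0}.
\end{equation}
\end{prop}

Real interpolation of \eqref{eq:decay} and \eqref{eq:end}, together with \eqref{eq:high},
verifies the hypothesis of Lemma \ref{lem:global} for $p_0<p<2$. Thus
Theorem \ref{thm:main} follows from the proposition and the remark on $d\ge18$, which is
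proved in \S\ref{sec:even}.

\subsection{The degenerate set}\label{sec:deg}
Assume $(\mathrm R)$, fix $\theta\in\R^m$ with $\frac12\le|\theta|\le2$, and write
$J,\la,S,s_i$ for $J^\theta,\la^\theta,S^\theta,s_i(\theta)$. By compactness
$s_{d-1}\gc1$. Put
\[\Omega=J\quad(d\text{ odd}),\qquad
\Omega=\begin{pmatrix}J&-\la\\\la^\tr&0\end{pmatrix}\quad(d\text{ even}).\]
Skew-symmetric matrices have even rank. So in both cases $\Omega$ has a one-dimensional
kernel, and its other singular values are $\approx1$. Let $k\in\R^{d+1}$ be a unit vector
in this kernel, with a zero appended as last coordinate if $d$ is odd. Then $S^\tr k=0$,
and
\begin{equation}\label{eq:ker}
\operatorname{dist}((v,0),\R k)\lc|Sv|,\qquad v\in\R^d.
\end{equation}
Complete $k$ to an orthonormal basis of left singular vectors of $S$. Let $k'$ be the one
belonging to $s_d$, and let $V=\operatorname{span}\{k,k'\}$. Define
$\Delta(z)=n(z)\cdot k$. Let $\fd(z)=\fd(z,\theta)$ be the Euclidean norm of the vector of
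$d\times d$ minors of the square matrix $(S^{\theta/|\theta|}\,|\,n(z))$. In bases of
singular vectors one sees that
\begin{equation}\label{eq:d}
\fd(z)\approx s_d+|n(z)\cdot k|+|n(z)\cdot k'|.
\end{equation}
Also, $\fd(z)$ is comparable to the $d$th singular value of $(S\,|\,n(z))$.

With $\theta=\tau/R$ we decompose $\psi_R=\sum_\delta\psi_{R,\delta}$, where
\[\psi_{R,\delta}=\psi_R\cdot\zeta\big(\delta^{-1}\sqrt{(\sigma/R)^2+\fd(z,\theta)^2}\big).\]
Here $\delta$ is dyadic, $R^{-1/3}\le\delta\lc1$, and $\zeta$ is replaced by $\zeta_0$ for
the smallest $\delta$. For the $L^2$ estimates only, we split $\psi_{R,\delta}$ further in
the same way, with $\Delta$ in place of $\fd$ and with a dyadic parameter $b$. By
\eqref{eq:d} only $b\lc\delta$ occurs.

\section{An $L^2$ inequality}\label{sec:L2}
We apply Plancherel's theorem in $\ox$, put $\theta=\tau/R$, and replace $\sigma$ by
$R\sigma$. Up to a unimodular factor, the pieces of $T_R$ and of $R^{-1}\partial_tT_R$
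become operators
\begin{gather*}
\cT g(X)=R\iint e^{iR\Phi(X,y,\sigma)}\mathfrak a(x-y,t,\sigma)g(y)\,d\sigma\,dy,\\
\Phi(X,y,\sigma)=\sigma\phi(x-y,t)+X\cdot Sy,
\end{gather*}
where now $x,y\in\R^d$ and $X=(x,t)$. On the support of $\mathfrak a(z,t,\sigma)$ we have
$(z,t)\in\mathcal K$ and
\[|\sigma|+|\Delta(z)|+R^{-1/3}\approx b,\qquad\fd(z)+b\approx\delta.\]
Moreover $|\partial^\alpha\mathfrak a|\lc_\alpha\eta(z)b^{-|\alpha|}$. Here we may take
$\eta=1$ for both operators, and we may take $\eta(z)=|\la\cdot z|+b$ for
$R^{-1}\partial_tT_R$.

For $\xi\in\R^d$ let $Y(\xi)$ be the set of all $Z=(z,t)$ in a small fixed neighborhood of
$\mathcal K$ such that
\[\fd(z)+b\approx\delta,\qquad|\phi(Z)|+|\Delta(z)|+|S^\tr Z-\xi|\le Cb,\]
with suitable large constants. Define the weight
\[w(\xi)=b^{-d-1}\delta^{-1}\int_{Y(\xi)}\eta(z)^2\,dZ.\]
Tile $\R^d$ by cubes $Q$ with centers $y_Q$ and side $cb$, where $c$ is a small constant,
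and let $g_Q=g\one_Q$.

\begin{prop}\label{prop:L2}
Uniformly in $\theta$, $b$, $\delta$,
\[\|\cT g\|_2^2\lc R^{1-d}\sum_Q\int w(Jy_Q-\xi/R)\,|\widehat{g_Q}(\xi)|^2d\xi+R^{-K}\|g\|_2^2.\]
\end{prop}

The proof uses the linear map $\mathbf M:\R^{d+1}\to\R^{d+2}$ given by
\[\mathbf M(v,s)=\big(Sv+s\,n(z)-\sigma(\rho''(z)v,0),\ -\nu(z)\cdot v\big).\]

\begin{lem}\label{lem:M}
For $|z|\approx1$ and $|\sigma|\lc1$,
\[(|\sigma|+|\Delta(z)|)\,|(v,s)|+|Sv+s\,n(z)|\lc|\mathbf M(v,s)|.\]
The bound for $|\sigma||(v,s)|$ holds for all bounded $S$, without $(\mathrm R)$.
\end{lem}

\begin{proof}
Let $e=|\mathbf M(v,s)|$. The last two components give $|s|\lc e+|v|$ and
$|\nu\cdot v|\le e$. Pairing the first $d$ components with $v$ and using $v\cdot Jv=0$,
we get $|\sigma|\langle\rho''v,v\rangle\lc e(|v|+e)$. Since
$|v|^2\lc\langle\rho''v,v\rangle+(\nu\cdot v)^2$, it follows that $|\sigma||(v,s)|\lc e$.
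Hence also $|Sv+sn|\lc e$.

For even $d$ let $\mathbf v=(v,0)$ and $\mathbf n=n$. For odd $d$ let $\mathbf v=v$ and
$\mathbf n=\nu$, and regard $k$ as a vector in $\R^d$. In both cases
\[|\Omega\mathbf v+s\mathbf n|+|\mathbf n\cdot\mathbf v|\lc e,\qquad\mathbf n\cdot k=\Delta.\]
Pairing with $k$ gives $|s\Delta|\lc e$. Let $\Omega^+$ be the inverse of $\Omega$ on
$k^\perp$, extended by $\Omega^+k=0$. Then $\mathbf v=uk-s\Omega^+\mathbf n+O(e)$ for some
$u\in\R$. As $\Omega^+$ is skew-symmetric, $\mathbf n\cdot\mathbf v=u\Delta+O(e)$. So
$|u\Delta|\lc e$, and therefore $|\Delta||(v,s)|\lc e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
After splitting into $O(1)$ terms, $\sigma$ lies in an interval of length $cb$. Take a
smooth partition of unity in $X$, adapted to a grid of cubes $P$ with side $cb$ and
centers $(x_P,t_P)$. Insert it in the amplitude, together with a smooth cutoff in $y$
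which is adapted to $Q$ and equals $1$ on $Q$. Then $\cT g=\sum_{P,Q}\cT_{PQ}g_Q$. Put
$Z_{PQ}=(z_{PQ},t_P)=(x_P-y_Q,t_P)$.

Each $P$ or $Q$ occurs in at most $O(R^{d+1})$ nonzero terms, so errors of norm
$O(R^{-K})$ in the individual terms are harmless. Note that $Rb^2\ge R^{1/3}$. By
integration by parts in $\sigma$ we may thus discard the pairs with $|\phi(Z_{PQ})|>b$.

\smallskip\noindent{\it Step 1. A single term.} We claim that
\begin{equation}\label{eq:single}
\|\cT_{PQ}\|_{2\to2}^2\lc R^{1-d}\delta^{-1}\eta(z_{PQ})^2.
\end{equation}
The kernel of $\cT_{PQ}^*\cT_{PQ}$ at $(y,y+v)$ is $R^2$ times an integral in
$(X,\sigma,s)$ with phase $R\Psi$, where
\[\Psi=\Phi(X,y+v,\sigma+s)-\Phi(X,y,\sigma),\qquad h:=(v,s)=O(cb).\]
Evaluate $\mathbf M$ at a fixed point of the support of the amplitude. Then
$\nabla_{X,\sigma}\Psi=\mathbf Mh+O(cb|h|)$, and the higher derivatives of $\Psi$ in
$(X,\sigma)$ are $O(|h|)$.

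If $b\gg R^{-1/3}$, Lemma \ref{lem:M} gives $|\mathbf Mh|\gc b|h|$, so for small $c$ we
have $|\nabla_{X,\sigma}\Psi|\approx|\mathbf Mh|$. If $b\approx R^{-1/3}$, then
$Rb^2|h|\lc1$, and the nonlinear part of $R\Psi$ can be absorbed in the amplitude. In both
cases integration by parts in $(X,\sigma)$ bounds the kernel by a constant times
\[R^2\eta(z_{PQ})^2b^{d+2}\int\big(1+Rb(|\mathbf Mh|+b|h|)\big)^{-K}ds.\]
Let $\mu_1\ge\dots\ge\mu_{d+1}$ be the singular values of $\mathbf M$. By
Lemma \ref{lem:M}, $\mu_{d-1}\gc1$ and $\mu_d+b\gc\delta$. Hence
$\prod_i(\mu_i+b)\gc b\delta$. The integral of the kernel bound in $v$ is therefore
$O(R^2\eta^2b^{d+2}(Rb)^{-d-1}(b\delta)^{-1})$, and Schur's test gives \eqref{eq:single}.

\smallskip\noindent{\it Step 2. Frequency localization.} On the support of the amplitude
of $\cT_{PQ}$,
\[\nabla_X\Phi=Sy_Q+O(b),\qquad\nabla_y\Phi=S^\tr Z_{PQ}-Jy_Q+O(b).\]
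Integration by parts in $X$ and in $y$ shows that
$\cT_{PQ}=\Pi'_Q\cT_{PQ}\Pi_{PQ}+O(R^{-K})$ in operator norm. Here $\Pi'_Q$ is the Fourier
projection to the ball of radius $C'Rb$ about $RSy_Q$, and $\Pi_{PQ}$ is the Fourier
projection to $\{\xi:|Jy_Q-\xi/R-S^\tr Z_{PQ}|\le C'b\}$.

\smallskip\noindent{\it Step 3. Orthogonality.} For fixed $P$ the balls defining $\Pi'_Q$
have bounded overlap as $Q$ ranges over the retained cubes. To see this let $z=z_{PQ}$,
$\tilde z=z_{P\tilde Q}$, $v=z-\tilde z$, and suppose that $|Sv|\lc b$. By \eqref{eq:ker},
$(v,0)=uk+O(b)$ with $|u|\le|v|$. As $\Delta(z)$ and $\Delta(\tilde z)$ are $O(b)$,
\[(\nu(z)-\nu(\tilde z))\cdot v=u(\Delta(z)-\Delta(\tilde z))+O(b|v|)=O(b|v|).\]
By \eqref{eq:conv} the left side is $\gc|z/\rho(z)-\tilde z/\rho(\tilde z)|^2$. Since
$\rho(z)=\rho(\tilde z)+O(b)$, we get $|v|^2\lc b|v|+b^2$. So $|v|\lc b$, as required.

The functions $\sum_Q\cT_{PQ}g_Q$ have boundedly overlapping supports. Thus, up to the
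error term,
\[\|\cT g\|_2^2\lc\sum_{P,Q}\|\cT_{PQ}\|_{2\to2}^2\|\Pi_{PQ}g_Q\|_2^2.\]
For fixed $Q$ the points $Z_{PQ}$ are $cb$-separated. If $|S^\tr Z_{PQ}-\xi|\le C'b$, the
ball of radius $cb$ about $Z_{PQ}$ lies in $Y(\xi)$. The proposition now follows from
\eqref{eq:single}.
\end{proof}

\begin{lem}\label{lem:w}
\textup{(i)} For either choice of $\eta$ we have $w\lc R$.

\textup{(ii)} If $\eta=|\la\cdot z|+b$, then $w\lc\delta^{-2}$.

\textup{(iii)} There is $c_0>0$ such that if $|k_{d+1}|\le c_0$, then for either choice of
$\eta$ we have $w(\xi)\lc\delta^{-2}\sup_{Y(\xi)}\eta^2$.
\end{lem}

\begin{proof}
Write $Z=Z'+uk+u'k'$ with $Z'\perp V$. The condition $|S^\tr Z-\xi|\le Cb$ confines $Z'$
to a ball of radius $O(b)$ in $V^\perp$, and $s_du'$ to an interval of length $O(b)$. In
particular $w\lc b^{-2}\delta^{-1}\le R$, which is (i).

In these coordinates $\phi_u=\Delta$. At a point of $Y(\xi)$ let $\alpha^2=\phi_{uu}$.
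Split the first $d$ coordinates of $k$ as $\gamma z+e$ with $e\perp\nu(z)$. Then
$|e|\approx\alpha$ and $\Delta=\gamma\rho(z)-k_{d+1}$, so that
\begin{equation}\label{eq:k}
k=\gamma\,(z,\rho(z))+O(\alpha+|\Delta|).
\end{equation}
Either $\alpha+b\gc1$ or $|\gamma|\gc1$. In both cases $S^\tr k=0$ gives
$|S^\tr(z,\rho(z))|\lc\alpha+b$, and \eqref{eq:ST} yields $|\la\cdot z|\lc\alpha+b$. If
$|k_{d+1}|\le c_0$, then $|\gamma|\lc c_0+b$, and \eqref{eq:k} forces $\alpha+b\gc1$.

As $\phi_u$ is monotone in $u$ and is $O(b)$ on $Y(\xi)$, the integral of $\phi_{uu}+b^2$
over the part of a $u$-line in $Y(\xi)$ is $O(b)$. Let $U(Z')$ be the set of $u'$ for which
this part is nonempty. In case (ii) we obtain
\begin{equation}\label{eq:U}
w(\xi)\lc b^{-1}\delta^{-1}\sup_{Z'}|U(Z')|.
\end{equation}
In case (iii) the same holds with the extra factor $\sup_{Y(\xi)}\eta^2$.

It remains to show that $|U(Z')|\lc b/\delta$. This is clear if $\delta\lc b$ or
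$s_d\gc\delta$. Otherwise $|\phi_{u'}|\gc\delta$ on $Y(\xi)$, by \eqref{eq:d}. For
$Z,\tilde Z\in Y(\xi)$ with the same $Z'$, convexity gives
\[\phi_{u'}(Z)(\tilde u'-u')\le\phi(\tilde Z)-\phi(Z)-\phi_u(Z)(\tilde u-u)\lc b.\]
If $\phi_{u'}$ has the same sign at both points, we label them so that the left side is
nonnegative and get $|\tilde u'-u'|\lc b/\delta$. Hence $U(Z')$ lies in two intervals of
length $O(b/\delta)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:high} and \eqref{eq:decay}]
For $T_R^N$ and $N^{-1}\partial_tT_R^N$ we repeat Step 1 with $N$ in place of $R$,
$\theta=\tau/N$ and $b=1$. Now $|\sigma|\approx1$, so all $\mu_i$ are $\gc1$ by
Lemma \ref{lem:M}. Each $P$ or $Q$ occurs in $O(1)$ terms. Thus the $L^2$ norms are
$O(N^{-(d-1)/2})$. The $L^1$ norms are $O(1)$, and \eqref{eq:high} follows by
interpolation and \eqref{eq:sob}.

Proposition \ref{prop:L2} and Lemma \ref{lem:w} give, after summing in $b$,
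\begin{equation}\label{eq:dt}
\|\partial_tT[\psi_{R,\delta}]\|_{2\to2}\lc\delta^{-1}R^{\frac{3-d}2+\eps},
\qquad\|T_R\|_{2\to2}\lc R^{\frac{2-d}2+\eps}.
\end{equation}
Since $\delta\ge R^{-1/3}$, \eqref{eq:sob} bounds the norm in \eqref{eq:decay} by
$R^{\frac{17}{12}-\frac d2+2\eps}\le R^{-\frac1{12}+2\eps}$.
\end{proof}

\section{Boundedness in the cases (i), (ii) and (iii)}\label{sec:small}
We will use only the estimate for the $t$-derivative in \eqref{eq:dt}. This is made
possible by the following lemma.

\begin{lem}\label{lem:AB}
Let $d\ge3$ and let $T=T[\psi]$ satisfy
\[\|T\|_{1\to1}+R^{-1}\|\partial_tT\|_{1\to1}\le A,\qquad
\|\partial_tT\|_{2\to2}\le BR^{\frac{3-d}2}.\]
Then $\|\sup_t|Tf|\|_{p_0}\lc(\log R)\,A^{1-2/d}B^{2/d}\|f\|_{p_0}$.
\end{lem}

\begin{proof}
Let $\mathcal P_N$, $N=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition
in $t$. Then $\mathcal P_NT$ has norm $O(A\min\{1,R/N\})$ on $L^1$ and norm
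$O(BR^{(3-d)/2}N^{-1})$ on $L^2$. For $N=1$ the latter follows from the compact support
in $t$. By interpolation and Bernstein's inequality in $t$, the operator
$f\mapsto\sup_t|\mathcal P_NTf|$ has norm
\[\lc A^{1-2/d}B^{2/d}(N/R)^{1-3/d}\min\{1,R/N\}^{1-2/d}\]
on $L^{p_0}$. Now sum in $N$.
\end{proof}

In case (i) we have $\fd\gc1$ by \eqref{eq:d}. In case (ii), $(\mathrm R)$ means that
$J^\theta$ has rank $d-1$. For $\La=0$ the matrix $(S^\theta|\,n)$ then has rank $d$, so by
compactness $\fd\gc1$ for all small $\La$. In both cases only $\delta\approx1$ occurs.
Lemma \ref{lem:AB} applies to $T_R$ with $A\lc1$ and $B\lc R^\eps$, and this proves
\eqref{eq:end}.

For case (iii) we need the estimate
\begin{equation}\label{eq:meas}
m(\delta):=\sup_\theta\mu\{\om:\fd(\om,\theta)\lc\delta\}\lc
\begin{cases}\delta^2,&d\ge4,\\ \delta,&d=3.\end{cases}
\end{equation}
Indeed, $\nu$ maps $\Sigma$ diffeomorphically onto the polar hypersurface
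$\Sigma^*=\{\rho_*=1\}$, where $\rho_*$ is the dual gauge, and $\rho_*^2$ is uniformly
convex. Suppose that $\delta$ is small and the set in \eqref{eq:meas} is nonempty. By
\eqref{eq:d} no unit vector of $V$ is then close to the $t$-axis. So the conditions
$|n\cdot k|+|n\cdot k'|\lc\delta$ confine $\nu$ to the $O(\delta)$-neighborhood of an affine
subspace of codimension two. On any affine subspace of dimension at least two, the set
$\{1\le\rho_*^2\le1+\epsilon\}$ has measure $O(\epsilon)$. This is seen in polar
coordinates about the minimum point of $\rho_*^2$ on the subspace, where the radial
derivative is at least a constant times the radius. Integrating over parallel subspaces
and letting $\epsilon\to0$ gives \eqref{eq:meas} for $d\ge4$. For $d=3$ we use a
hyperplane instead.

Split $\psi_{R,\delta}$ smoothly into $O(\delta^{1-m})$ terms, on each of which
$\tau/|\tau|$ lies in a cap of radius $\delta$. For fixed $\om$ each term is a bump function
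adapted to a box in $(\sigma,\tau)$, with one radial side of length $\approx R$ and all
other sides of length $\approx R\delta$. Its inverse Fourier transform thus has $L^1$ norm
$O(1)$. The term vanishes unless $\fd(\om,\theta)\lc\delta$ at the center $\theta$ of the
cap. By \eqref{eq:L1} and \eqref{eq:dt}, Lemma \ref{lem:AB} applies to
$T[\psi_{R,\delta}]$ with
\[A\lc\delta^{1-m}m(\delta),\qquad B\lc\delta^{-1}R^\eps.\]
If $d\ge4$ and $m\le2$, then $A^{1-2/d}B^{2/d}\lc\delta^{1-4/d}R^\eps\lc R^\eps$. Summing
over the $O(\log R)$ values of $\delta$ gives \eqref{eq:end}.

Finally let $d=3$ and $m=1$. By case (i) we may assume that $S$ has rank two, so that
$V=\ker S^\tr$. The set $\ell=\{\nu\in\R^3:(\nu,-1)\perp V\}$ is empty or a line. Unless it is
a tangent line of $\Sigma^*$ we have $m(\delta)\lc\delta^2$, and hence
$A^{1/3}B^{2/3}\lc R^\eps$.

Suppose that $\ell$ is tangent to $\Sigma^*$ at $\nu(\om_0)$. Then the function
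$\nu\mapsto\nu\cdot\om_0-1$ vanishes on $\ell$, which means that $(\om_0,1)\in V$. By
\eqref{eq:ST}, $\la\cdot\om_0=0$. By \eqref{eq:conv} and \eqref{eq:d},
\[(\la\cdot\om)^2\lc|\om-\om_0|^2\lc|n(\om)\cdot(\om_0,1)|\lc\fd(\om).\]
So $\eta=|\la\cdot z|+b$ satisfies $\eta^2\lc\delta$ on $Y(\xi)$. As $k_{d+1}=0$,
Lemma \ref{lem:w}(iii) improves our bound to $B\lc\delta^{-1/2}R^\eps$. With $A\lc\delta$ we
again get $A^{1/3}B^{2/3}\lc R^\eps$. This proves \eqref{eq:end} in case (iii).\qed

\section{Boundedness in the case (iv)}\label{sec:even}
Let $d$ be even. We first check the assertion about $d\ge18$. The matrices $\Omega$ of
\S\ref{sec:deg} form an $m$-dimensional space of matrices of size $d+1$ and constant rank
$d$. By Lam and Yiu \cite{LY},
\[m\le\max\{\varrho(d),\varrho(d+1),\varrho(d+2)\},\]
where $\varrho$ is the Radon--Hurwitz function. (The family defines a bundle map
$(d+1)H\to\R^{d+1}$ over $\R P^{m-1}$, with $H$ the Hopf bundle, whose kernel and cokernel
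are line bundles. So $j(H-1)=0$ in real $K$-theory for some $j\in\{d,d+1,d+2\}$. By Adams
\cite{Adams} this means $m\le\varrho(j)$.) We have $\varrho(j)\le4$ unless $8$ divides $j$.
Also $\varrho(24)=8$, $\varrho(32)=10$ and $\varrho(j)\le2\log_2j+2$. It follows that
$2m+6\le d$ for even $d\ge18$.

Now assume $d\ge2m+6$. By a finite smooth partition of unity we restrict $\tau/|\tau|$ to a
small neighborhood of a unit vector $\theta_0$. If $r(\theta_0)=d$, then $\fd\gc1$ there and
the argument for case (i) applies. So let $r(\theta_0)=d-1$, and let $T$ denote the
localized version of either $T_R$ or $R^{-1}\partial_tT_R$. By \eqref{eq:sob} it suffices to
prove
\begin{equation}\label{eq:goal}
\|T\one_E\|_{p_0}\lc R^{-\frac{d-1}d+\eps}|E|^{1/p_0}.
\end{equation}
The operator $T$ commutes with left translations, and its kernel vanishes unless
$|\ux-\uy|\lc1$. We may therefore assume that $E\subset\{|\uy|\le1\}$.

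\subsection{The weight is concentrated near a curved hypersurface}
The matrix $J^{\theta_0}$ has rank $d-2$, and $\la^{\theta_0}$ is not in its range. By
\eqref{eq:ST}, $V^{\theta_0}=\ker J^{\theta_0}\times\{0\}$. For $\theta/|\theta|$ near
$\theta_0$ there is a gap between $s_{d-1}$ and $s_d$, so $V=V^\theta$ depends smoothly on
$\theta$. We may assume that the last coordinate of each unit vector in $V$ is at most
$c_0$. Let $\Xi^\theta:\R^d\to V^\perp$ invert $S^\tr$ on the top $d-1$ singular directions
and vanish on the remaining one. Thus $\Xi^\theta S^\tr$ is the orthogonal projection onto
$V^\perp$. Define
\[\cF(\xi,\theta)=\min_{v\in V^\theta}\phi(\Xi^\theta\xi+v).\]

We use Proposition \ref{prop:L2} with $\eta=1$. If $\delta\gc1$, then $w\lc1$ by
Lemma \ref{lem:w}(iii). Let $\delta$ be small and $Z\in Y(\xi)$. By \eqref{eq:d} the gradient
of $\phi$ along $V$ at $Z$ is $O(\delta)$. The computation \eqref{eq:k} applies to every unit
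vector of $V$. It shows that $\phi$ is uniformly convex along $V$ in a fixed neighborhood of
$Z$. So the minimum of $\phi$ on $Z+V$ is attained within $O(\delta)$ of $Z$, and it equals
$\phi(Z)+O(\delta^2)$. Consequently $|\cF(\xi,\theta)|\lc b+\delta^2$ and
$|U(Z')|\lc\delta$. By \eqref{eq:U} and Lemma \ref{lem:w}(iii) we have
$w\lc\min\{b^{-1},\delta^{-2}\}$. Therefore
\begin{equation}\label{eq:wF}
w(\xi)\lc\epsilon^{-1}\one_{\{|\cF(\xi,\theta)|\lc\epsilon\}},\qquad\epsilon:=b+\delta^2.
\end{equation}

The minimum is nondegenerate, so $\cF$ is smooth near the points in question, which lie in a
compact set. For $\theta=\theta_0$ and $(z',t)=\Xi^{\theta_0}\xi$ we have
$\cF=\rho_0(z')-t$, with $t\approx1$. Here $\rho_0$ is the Minkowski functional of the
orthogonal projection of $\{\rho\le1\}$ onto the range of $J^{\theta_0}$. This is a convex
body in $\R^{d-2}$ with smooth, positively curved boundary. Hence $\nabla_\xi\cF\ne0$, and the
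hypersurface $\{\xi:\cF(\xi,\theta)=0\}$ has at least $d-3$ nonzero principal curvatures.
The same is true for all $\theta$ under consideration, by scaling and continuity. It is then
also true for the hypersurfaces
\[\{(\xi,\theta)\in\R^{d+m}:\cF(J^\theta y_Q-\xi,\theta)=0\},\qquad|y_Q|\lc1,\]
which are images of $\{\cF=0\}$ under a bounded family of linear shears.

By \eqref{eq:wF} the function $(\xi,\theta)\mapsto w(J^\theta y_Q-\xi)$ is bounded by a constant
times $\mathfrak m_Q*\varphi_\epsilon$. Here $\mathfrak m_Q$ is a smooth, compactly supported,
positive measure on this hypersurface, and
$\varphi_\epsilon=\epsilon^{-d-m}\varphi(\cdot/\epsilon)$ for a Schwartz function
$\varphi\ge0$ which is positive on a large ball and has compactly supported Fourier
transform. By Littman's theorem \cite{Lit},
$|\widehat{\mathfrak m_Q}(y)|\lc(1+|y|)^{-(d-3)/2}$.

Decompose the convolution kernel of the multiplier
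$(\mathfrak m_Q*\varphi_\epsilon)(\cdot/R)$ smoothly as $\sum_\ell H_{Q,\ell}$. Here $\ell$ is
dyadic, $1\le\ell\lc R^{1/3}$, and $H_{Q,\ell}$ is supported where $|y|\approx\ell/R$, or where
$|y|\lc1/R$ if $\ell=1$. Then
\begin{equation}\label{eq:H}
|H_{Q,\ell}|\lc R^{d+m}\ell^{-\frac{d-3}2},\qquad\|\widehat{H_{Q,\ell}}\|_\infty\lc\ell.
\end{equation}
The second bound holds because $\mathfrak m_Q$ gives mass $O(\ell^{1-d-m})$ to balls of radius
$1/\ell$. Let $f_Q=f\one_{Q\times\R^m}$. Integrating Proposition \ref{prop:L2} in $\tau$ and
summing in $b$ and $\delta$ we obtain, for $f$ supported in $\{|\uy|\le1\}$,
\begin{equation}\label{eq:TH}
\|Tf\|_2^2\lc R^{1-d+\eps}\Big(\|f\|_2^2+\sup_{b,\delta}\sum_Q\sum_\ell
|\langle H_{Q,\ell}*f_Q,f_Q\rangle|\Big).
\end{equation}
The convolution here is Euclidean.

\subsection{The density decomposition}
We follow \cite{HNS}. For $y\in E$ let $D(y)$ be the supremum of
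$R^{d+m}\ell^{-m-1}|E\cap B|$ over all open Euclidean balls $B\ni y$ of radius $\ell/R$,
$1\le\ell\le R$. Let $E_1=\{D\le2\}$ and $E_\kappa=\{\kappa<D\le2\kappa\}$ for
$\kappa=2,4,\dots$. Since $D\lc R^{d-1}$, there are $O(\log R)$ such sets. Put
$F_\kappa=T\one_{E_\kappa}$.

A ball of radius $\ell/R$ which meets $E_\kappa$ contains a part of $E$ of measure at most
$2\kappa\ell^{m+1}R^{-d-m}$. Our assumption $d\ge2m+6$ says that
$m+1-\frac{d-3}2\le-\frac12$. For $f=\one_{E_\kappa}$ the two bounds in \eqref{eq:H} thus give
\[|\langle H_{Q,\ell}*f_Q,f_Q\rangle|\lc\min\{\kappa\ell^{-1/2},\ell\}\,\|f_Q\|_1.\]
Summing in $\ell$ and $Q$ we get from \eqref{eq:TH}
\begin{equation}\label{eq:F2}
\|F_\kappa\|_2^2\lc R^{1-d+\eps}\kappa^{2/3}|E|.
\end{equation}

Next we show that
\begin{equation}\label{eq:F1}
\|F_\kappa\|_1\lc R^\eps\kappa^{-1/6}|E|.
\end{equation}
For $\kappa=1$ this follows from \eqref{eq:L1}. For $\kappa\ge2$, Vitali's lemma covers $E_\kappa$
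by balls of radii $5\ell_i/R$ with $\sum_i\ell_i^{m+1}\le R^{d+m}|E|/\kappa$. The kernel of $T$
decays rapidly outside the set where
\[|\rho(\ux-\uy)-t|+|\ox-\oy+\ux^\tr\vec J\uy-t\La(\ux-\uy)|\le R^{\eps'-1},\]
for any $\eps'>0$. As $y$ ranges over the $i$th ball, the points $(x,t)$ which satisfy this and
have $|\ux|+|t|\lc1$ fill a set of measure $O((R^{\eps'}\ell_i/R)^{m+1})$. The union of these
sets has measure $O(R^{d-1+\eps}|E|/\kappa)$. On its complement the $L^1$ norm of $F_\kappa$ is
$O(R^{-K}|E|)$. On the union we apply the Cauchy--Schwarz inequality and \eqref{eq:F2}. This
proves \eqref{eq:F1}.

By H\"older's inequality, \eqref{eq:F2} and \eqref{eq:F1},
\[\|F_\kappa\|_{p_0}\le\|F_\kappa\|_1^{1-2/d}\|F_\kappa\|_2^{2/d}
\lc R^{-\frac{d-1}d+\eps}\kappa^{\frac1d-\frac16}|E|^{1/p_0}.\]
Since $d\ge8$ we can sum in $\kappa$ and obtain \eqref{eq:goal}. This completes the proof of
Proposition \ref{prop:red} and of Theorem \ref{thm:main}.\qed

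\section{Bounds for the critical exponent}\label{sec:beta}

\subsection{Unboundedness for $p<1+1/\beta_{d-1}$}
Fix $\tau$ with $L=|\la^\tau|\ge1$. Let $v_1,\dots,v_d$ be right singular vectors of $S^\tau$,
write $s_i=s_i(\tau)$, and let $D=\prod_{i<d}(1+s_i)$. Put
\[B=\{\uy:|\uy\cdot v_i|<(1+s_i)^{-1},\ 1\le i\le d\}.\]
Let $f$ be the indicator function of $\{\uy\in B,\ |\tau\cdot\oy|<C,\ |\oy|<C\}$, with $C$ large.
Then $\|f\|_p^p\lc(D(1+s_d)|\tau|)^{-1}$.

For a small constant $c_1$ the set of $\ux$ with
\[\tfrac54<\rho(\ux)<\tfrac74,\qquad|\nu(\ux)\cdot v_d|\ge c_1,\qquad|\la^\tau\cdot\ux|\ge c_1L\]
has measure $\gc1$, uniformly in $\tau$. Take such an $\ux$, and take $t$ with
$|t-\rho(\ux)|\le c_2(1+s_d)^{-1}$, where $c_2\ll c_1$. Suppose that $|y_i|\le c_2(1+s_i)^{-1}$ for
$i<d$. By the implicit function theorem there is $y_d$ such that $\uy=\sum_iy_iv_i$ lies in $B$
and $\rho(\ux-\uy)=t$. Hence $\mu\{\om:\ux-t\om\in B\}\gc D^{-1}$.

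For $\uy=\ux-t\om\in B$ we have
\[\tau\cdot(\ox-t\ux^\tr\vec J\om-t^2\La\om)=\tau\cdot\ox-t\la^\tau\cdot\ux+(\ux,t)\cdot S^\tau\uy,\]
and the last term is $O(1)$. So $A_tf(x)\gc D^{-1}$ if $\tau\cdot\ox=t\la^\tau\cdot\ux$ and the
component of $\ox$ orthogonal to $\tau$ has length at most $1$. As $t$ varies, these $\ox$ fill a
set of measure $\gc L((1+s_d)|\tau|)^{-1}$. Therefore
$\|\fM f\|_p^p\gc LD^{1-p}\|f\|_p^p$. If $\fM$ is bounded on $L^p$, then $L\lc D^{p-1}$ for all
$\tau$. This gives Theorem \ref{thm:beta}(i).\qed

\subsection{Boundedness for $p>1+1/\beta_{d-2}$}
Since $r\ge2$, the equation $J^\tau=0$ implies $\la^\tau=0$. So
$|\la^\tau|\lc\|J^\tau\|\le s_2(\tau)$ and $2\le\beta_{d-2}\le d-2$. We may thus assume $p\le2$.
Choose $\beta<\beta_{d-2}$ with $p>1+1/\beta$.

We apply Lemma \ref{lem:global} with $\Pi$ the projection onto the range of $\La$, so that
$|\la^\tau|\approx L:=2^j$ on the support of the symbol of $L_j$. In the definition of $T[\psi]$
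we replace $\phi$ by $\rho(z)^2-t^2$ and adjust $a$. Let $T^N$, $N=1,2,4,\dots$, be the part of
$A_tL_j$ with $|\sigma|\approx N$, or with $|\sigma|\le2$ if $N=1$. Both $T^N$ and
$(N+L)^{-1}\partial_tT^N$ are uniformly bounded on $L^1$.

For fixed $\sigma$ and $\tau$ these operators lead, up to unimodular factors, to
\[\mathcal Ug(x,t)=\int e^{i\sigma\rho(x-y)^2+i(x,t)\cdot S^\tau y}\,\tilde a(x-y,t)g(y)\,dy,\]
with uniformly smooth $\tilde a$ supported in $\mathcal K$. The kernel of
$\mathcal U^*\mathcal U$ at $(y,y+v)$ is an integral in $(x,t)$ with the phase
\[\Psi=\sigma(\rho(x-y-v)^2-\rho(x-y)^2)+(x,t)\cdot S^\tau v.\]
Pair $\nabla\Psi$ with $(v,0)$. For $N>1$ the uniform convexity of $\rho^2$ and the skew-symmetry
of $J^\tau$ give $|\nabla\Psi|\gc N|v|$. It follows that
$1+|\nabla\Psi|\gc1+N|v|+|S^\tau v|$, and this also holds for $N=1$ since $|v|\lc1$. The higher
derivatives of $\Psi$ are $O(N|v|)$. So the kernel is $O((1+N|v|+|S^\tau v|)^{-K})$, and
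$\|\mathcal U\|_{2\to2}^2\lc\prod_{i\le d}(N+s_i(\tau))^{-1}$.

Integrating in $\sigma$, we bound the squared $L^2$ norms of $T^N$ and
$(N+L)^{-1}\partial_tT^N$ by a constant times
\[\sup_{|\la^\tau|\approx L}N^2\prod_{i\le d}(N+s_i(\tau))^{-1}
\le\sup_{|\la^\tau|\approx L}\prod_{i\le d-2}(N+s_i(\tau))^{-1}\lc(N+L)^{-\beta}.\]
By interpolation and \eqref{eq:sob},
$\|\sup_t|T^Nf|\|_p\lc(N+L)^{1/p-\beta/p'}\|f\|_p$. The exponent is negative, so summation in $N$
verifies the hypothesis of Lemma \ref{lem:global}. This proves Theorem \ref{thm:beta}(ii).\qed

\subsection{An example with $r=d$}
Identify $\R^8$ with $\mathbb C^2\times\mathbb C^2$, and write $v=(v',v'')$. For $\tau\in\R^3$ let
\[U^\tau=\begin{pmatrix}\tau_1&\tau_2\\\tau_3-i\tau_1&\tau_1\end{pmatrix},\qquad
J^\tau v=(U^\tau v'',-(U^\tau)^*v'),\qquad\la^\tau\cdot v=\eps\tau_1\operatorname{Re}v''_1.\]
We have $\det U^\tau=\tau_1^2-\tau_2\tau_3+i\tau_1\tau_2$, which is nonzero whenever $\tau_1\ne0$.
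Hence $r=8$.

Let $\tau=(y^2,y,y^3)$ with $y\to\infty$. Then $\|U^\tau\|\approx y^3=|\det U^\tau|$. So $J^\tau$ has
four singular values $\approx y^3$ and four singular values $\approx1$. Let $V_0$ be the
four-dimensional subspace belonging to the latter. The second row of $U^\tau$ shows that
$y^2|v_1''|\le y^{-1}|J^\tau v|+y|v|$. Thus $|S^\tau v|\lc y|v|$ on $V_0$, and $|S^\tau v|\lc|v|$ on
$V_0\cap(\la^\tau)^\perp$. By the min-max principle $s_5\lc y$ and $s_6,s_7\lc1$. Therefore
\[\prod_{i\le7}(1+s_i(\tau))\lc y^{13}\approx_\eps|\la^\tau|^{13/2}.\]
So $\beta_7\le\frac{13}2$, and part (iii) of Theorem \ref{thm:beta} follows from part (i).\qed

\end{document}
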